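\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Bounded factor of i.i.d.\ processes]{Spectral measures of bounded and finite-valued factor of i.i.d.\ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backhausz and Vir\'ag showed that the spectral measures of factor of i.i.d.\ processes are the finite measures $\mu$ that are absolutely continuous with respect to the spectral measure $\nu$ of the graph. The processes they construct are Gaussian. We prove that on the $d$-regular tree, $d\ge3$, every such $\mu$ is realized by a bounded factor of i.i.d.\ process. On general unimodular transitive graphs this is true if $\mu(E)\le K/\log(e/\nu(E))$ for all Borel sets $E$, and on a suitable Cayley graph it fails for every weaker modulus of absolute continuity. In both positive results the process can be chosen finite-valued if, in addition, $\mu(E)\ge c\,\nu(E)^2$.
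\end{abstract}

\maketitle

\section{Introduction}

The factor of i.i.d.\ processes that occur in combinatorics and statistical physics, such as independent sets, colorings and spin systems, take values in a bounded set, usually a finite one. In this paper we ask which spectral measures remain possible under such a restriction.

\subsection{Factor of i.i.d.\ processes and their spectral measures}
Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive graph with vertex set $V$, root $o$ and adjacency operator $A$. We assume that $G$ is unimodular, that is, the mass transport principle holds. This covers all Cayley graphs, in particular the $d$-regular tree $T_d$. It is the assumption that makes $A$ self-adjoint on processes.

A \emph{factor of i.i.d.\ process} $X=(X_v)_{v\in V}$ is a measurable, $\mathrm{Aut}(G)$-equivariant function of i.i.d.\ labels on the vertices. When we speak of its spectral measure, we assume that $X_o$ has mean zero and finite variance. The spectral measures $\nu$ of $G$ and $\mu_X$ of $X$ are determined by
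\[\int t^k\,d\nu=A^k(o,o),\qquad \int t^k\,d\mu_X=\E\big[(A^kX)_oX_o\big]\qquad(k\ge0).\]
On $T_d$, the measure $\mu_X$ determines all covariances of $X$.

Our starting point is the main theorem of Backhausz and Vir\'ag (2017): \emph{a finite measure $\mu$ is the spectral measure of a factor of i.i.d.\ process if and only if $\mu\ll\nu$.} They realize $\mu$ by a linear factor of Gaussian labels. Truncating this process gives a bounded one, but changes the spectral measure.

Exact realization with restricted values has been studied in particular cases. On $T_d$, the free Ising model realizes the covariances $\vartheta^{\dist(u,v)}$ with two values. After partial results of Nam, Sly and Zhang (2022), a preprint of OpenAI (2026) shows that it is a factor of i.i.d.\ for $0\le\vartheta\le(d-1)^{-1/2}$. In the other direction, the Gaussianity theorem of Backhausz and Szegedy (2019) implies that the spectral measures of uniformly bounded factors of variance one on $T_d$ cannot concentrate at a point. For stationary processes on the line, see Wyner (1987) for bounded values and Borichev, Sodin and Weiss (2018) for finitely many values.

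\subsection{Main results}
On the tree, boundedness imposes no restriction on the spectral measure.

\begin{theorem}\label{ttree}
Let $G=T_d$ with $d\ge3$. For a finite Borel measure $\mu$ on $\mathbb R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mu\ll\nu$.
\item $\mu$ is the spectral measure of a bounded factor of i.i.d.\ process.
\item For every $\eps>0$, the measure $\mu+\eps\nu$ is the spectral measure of a finite-valued factor of i.i.d.\ process.
\end{enumerate}
\end{theorem}

This does not extend to all graphs, and the next theorem finds the modulus of absolute continuity that is needed in general. For $\mu\ll\nu$ put
\[[\mu]=\sup_{\nu(E)>0}\ \mu(E)\log\frac{e}{\nu(E)}.\]

\begin{theorem}\label{tgen}
\begin{enumerate}[(a)]
\item On every $G$, every $\mu\ll\nu$ with $[\mu]<\infty$ is the spectral measure of a factor of i.i.d.\ process with $|X_o|\le20\sqrt{[\mu]}$.
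\item There is a Cayley graph with the following property. Let $\omega:[0,1]\to[0,\infty)$ be nondecreasing and concave, and suppose that $\omega(\delta)\log(1/\delta)$ is unbounded as $\delta\to0$. Then some $\mu\ll\nu$ satisfies $\mu(E)\le\omega(\nu(E))$ for all Borel sets $E$, but is not the spectral measure of any bounded factor of i.i.d.\ process.
\end{enumerate}
\end{theorem}

For a probability measure $\mu=g\nu$, the log-sum inequality gives $[\mu]\le2+\int g\log g\,d\nu$. Thus part (a) covers every density in $L\log L$.

\begin{theorem}\label{tfin}
Let $\mu\ll\nu$ be finite, and suppose that $\mu(E)\ge c\,\nu(E)^2$ for some $c>0$ and all Borel sets $E$. Then $\mu$ is the spectral measure of a factor of i.i.d.\ process with values in $\sqrt{c/24}\,\mathbb Z$. If $[\mu]<\infty$, or if $G=T_d$ with $d\ge3$, then the process can be chosen finite-valued.
\end{theorem}

By the Cauchy--Schwarz inequality, the lower bound holds for $\mu=g\nu$ whenever $\int g^{-1}d\nu<\infty$. It is sufficient but not necessary, and we do not obtain a full characterization in the finite-valued case.

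\subsection{Applications and complements}
The bound in Theorem \ref{ttree} cannot depend on the variance alone. Write $q=d-1$ and $\rho=2\sqrt q$.

\begin{prop}\label{plow}
For $d\ge3$ there is $c_d>0$ such that the following holds. If $X$ is a factor of i.i.d.\ process on $T_d$ and $\int(\rho-t)\,d\mu_X\le\eps\,\E X_o^2$, then $\|X_o\|_\infty^2\ge c_d\log(1/\eps)\,\E X_o^2$.
\end{prop}

Taking $\mu$ to be $\nu$ conditioned on $[\rho-\eps,\rho]$, we see that the bound in Theorem \ref{tgen}(a) has the right order already on the tree. The next statement shows that $\eps\nu$ cannot be omitted from Theorem \ref{ttree}(iii).

\begin{prop}\label{psupp}
Let $X$ be a nonconstant finite-valued factor of i.i.d.\ process on $T_d$, $d\ge3$. Then $\operatorname{supp}\mu_X=[-\rho,\rho]$.
\end{prop}

Up to a constant multiple, however, two values suffice for all covariances at positive distances.

\begin{corollary}\label{ctwo}
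For every square integrable factor of i.i.d.\ process $X$ on $T_d$, $d\ge3$, there are $c>0$ and a $\pm1$-valued factor of i.i.d.\ process $X'$ such that $\operatorname{cov}(X'_u,X'_v)=c\operatorname{cov}(X_u,X_v)$ for all $u\ne v$.
\end{corollary}

\subsubsection*{Outline}
Section \ref{sprel} collects standard facts. We prove Theorem \ref{tgen}(a) in Section \ref{sgen}, Theorem \ref{ttree} in Section \ref{stree}, Proposition \ref{plow} and Theorem \ref{tgen}(b) in Section \ref{ssharp}, and Theorem \ref{tfin} in Section \ref{sfin}. The remaining proofs and some open questions are in Section \ref{sapp}.

\section{Preliminaries}\label{sprel}

\subsection{The Hilbert space of factors}
One real label can encode countably many independent labels from standard probability spaces. We may therefore add \emph{fresh} labels to a construction countably many times.

For given labels, the centered square integrable factors form a Hilbert space $\HH$ with $\langle X,Y\rangle=\E X_oY_o$ and norm $\|X\|$. The operator $A$ is self-adjoint on $\HH$. We write $P_E=\one_E(A)$, both on $\HH$ and on $\ell^2(V)$. Then $\mu_X(E)=\|P_EX\|^2$, and $\mu_{h(A)X}=h^2\mu_X$ for bounded $h$. By the theorem of Backhausz and Vir\'ag, $\mu_X$ has a density $g_X$ with respect to $\nu$.

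Spectral measures add if $\E X_uY_v=0$ for all $u,v$, and also if $\mu_X$ and $\mu_Y$ are singular. The sets
\begin{equation}\label{ecomp}
\{X\in\HH:|X_o|\le M\}\qquad\text{and}\qquad\{X\in\HH:\mu_X\le\mu\}
\end{equation}
are bounded, closed and convex, hence weakly compact.

If the matrix $h(A)$ has finite range, then $h(A)$ acts on $\HH$ by this matrix. Indeed, for block factors $X,Y$ the identity $\langle h(A)X,Y\rangle=\sum_vh(A)(o,v)\E X_vY_o$ involves a fixed finite set of $v$. So it extends from polynomials to bounded $h$, and block factors are dense in $\HH$.

\subsection{Equivariant random operators}
The uniformly bounded operators on $\ell^2(V)$ that depend equivariantly on the labels form a von Neumann algebra with trace $\tau(T)=\E\,T(o,o)$; see Aldous and Lyons (2007, Section 5). In particular, the projections onto the closed ranges of $T$ and $T^*$ have equal trace, and $\tau(P\wedge P')\ge\tau(P)+\tau(P')-1$ for projections. If $Z$ is a fresh field of independent standard Gaussians, then comparing moments gives
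\begin{equation}\label{eTZ}
\mu_{TZ}(E)=\tau(P_ETT^*).
\end{equation}

\subsection{The regular tree}
On $T_d$ the measure $\nu$ is the Kesten--McKay measure on $[-\rho,\rho]$. It has bounded density in the variable $s\in[0,\pi]$ given by $t=\rho\cos s$, and $\nu([\rho-\eps,\rho])\asymp\eps^{3/2}$. Let $A_n(x,y)=\one\{\dist(x,y)=n\}$. Then $A_n=q^{n/2}e_n(A)$, where the polynomial $e_n$ satisfies
\[e_n(\rho\cos s)=\sum_{j=0}^nc_{n,j}e^{\mathrm i(n-2j)s},\]
with $c_{n,0}=c_{n,n}=1$ and $c_{n,j}=1-1/q$ otherwise. Hence
\begin{equation}\label{een}
|e_n(\rho\cos s)|\le(n+1)e^{n|\operatorname{Im}s|},\qquad\|A_n\|\le(n+1)q^{n/2}.
\end{equation}
Put $\hat h(n)=\int he_n\,d\nu$. A sphere of radius $n$ has between $q^n$ and $\frac32q^n$ vertices, so $\int e_n^2\,d\nu\le\frac32$ and
\begin{equation}\label{eker}
|h(A)(x,y)|\le q^{-n/2}|\hat h(n)|\qquad\text{if }\dist(x,y)=n.
\end{equation}
The entries of $h(A)$ depend only on the distance. Deleting those at distance greater than $D$ therefore leaves an operator of norm at most $\sum_{n\le D}(n+1)|\hat h(n)|$.

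\section{Proof of Theorem \ref{tgen}(a)}\label{sgen}

The following lemma is an equivariant version of the random walk of Lovett and Meka (2015), in which a coordinate is frozen when it becomes large.

\begin{lemma}\label{lfreeze}
Let $B_1,\dots,B_J$ be equivariant random operators such that $B_jB_j^*(o,o)\le a_j$ almost surely, and let $M>0$. Give each vertex $J$ fresh Brownian motions, and let $Z_1,\dots,Z_J$ be the fields of their values at time $1$. Then there are $X_1,\dots,X_J\in\HH$, with conditional mean zero given the old labels, such that
\begin{enumerate}[(a)]
\item $|X_1+\dots+X_J|\le M$;
\item $\mu_{X_j}\le\mu_{B_jZ_j}$, and $X_j(v)=0$ whenever $B_j^*\delta_v=0$;
\item $\|X_j-B_jZ_j\|^2\le2\|B_j\|^2\exp\big(-\frac{M^2}{2(a_1+\dots+a_j)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$, and split $Z_j$ into $n$ Brownian increments $Z_{j,i}$ of variance $1/n$. Starting from zero, we build a sum in steps $(j,i)$, taken in lexicographic order. At step $(j,i)$, let $F$ be the set of vertices where the current sum has absolute value at least $M$. Let $\Pi$ be the projection onto the closed range of $B_j^*\one_F$, and add $B_j(1-\Pi)Z_{j,i}$. This increment vanishes on $F$.

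Given the past, the increment at $o$ is a centered Gaussian of variance at most $a_j/n$. The exponential martingale bound yields
\[\tau(\Pi)\le\PP(o\in F)\le2\exp\Big(-\frac{M^2}{2(a_1+\dots+a_j)}\Big).\]
Let $X_j$ be the sum of the increments with first index $j$. Spectral measures of martingale differences add, so \eqref{eTZ} gives (b). Likewise $\|X_j-B_jZ_j\|^2$ is an average of terms $\tau(B_j\Pi B_j^*)\le\|B_j\|^2\tau(\Pi)$, which gives (c).

The final sum at $o$ exceeds $M$ in absolute value by at most the largest increment. The fourth moment of the largest increment is $O(1/n)$. Let $n\to\infty$ and pass to a weak subsequential limit in $\HH^J$. The limit satisfies (a). The other conditions are closed and convex, so they persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}(a)]
Let $\mu=g\nu$ with $[\mu]\le1$. We first find $X$ with
\begin{equation}\label{estep}
|X|\le10,\qquad\mu_X\le\mu,\qquad[\mu-\mu_X]\le1/4.
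\end{equation}
Put $E_0=\{g\le1\}$ and $E_j=\{e^{j-1}<g\le e^j\}$ for $j\ge1$. We have $\mu(\mathbb R)\le1$ and $\nu(g>e^{j-1})\le e^{1-j}$. Hence $\sum_{i\ge j}\mu(E_i)\le2/(j+1)$ for all $j\ge0$.

Apply Lemma \ref{lfreeze} with $M=10$ to the operators $B_j=(\sqrt g\,\one_{E_j})(A)$, with $a_j=\mu(E_j)$, in the \emph{decreasing} order $j=J,J-1,\dots,0$. The sum $X$ of the resulting processes satisfies $P_{E_j}X=X_j$. Therefore $|X|\le10$, $\mu_X\le\mu$, and
\[\|P_{E_j}X-B_jZ_j\|^2\le2e^je^{-25(j+1)}\le e^{-24(j+1)}\qquad(j\le J).\]
Use the same Brownian motions for all $J$, and take a weak subsequential limit as $J\to\infty$. This gives an $X$ with these properties for all $j$.

Write $\mu-\mu_X=g'\nu$. Since $\|B_jZ_j\|\le1$,
\[\int_{E_j}g'\,d\nu=\|B_jZ_j\|^2-\|P_{E_j}X\|^2\le2e^{-12(j+1)}.\]
As $0\le g'\le e^j$ on $E_j$, we get $\int g'^2d\nu\le1/64$. Now \eqref{estep} follows from the Cauchy--Schwarz inequality and $\sqrt x\log(e/x)\le2$.

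Repeat the construction for the remainder $\mu-\mu_X$, after rescaling and with fresh labels, and continue. We obtain independent processes bounded by $10,5,5/2,\dots$ whose spectral measures sum to $\mu$. Their sum is the required process. The general case follows by scaling.
\end{proof}

\section{Proof of Theorem \ref{ttree}}\label{stree}

In this section $G=T_d$ and $d\ge3$. The main point is that any set of positive spectral measure carries enough processes to cancel the large values of a small linear factor. For $b\in L^2(\nu)$ and standard Gaussian labels $Z$, the linear factor $b(A)Z\in\HH$ is defined by polynomial approximation. Its spectral measure is $b^2\nu$.

\begin{prop}\label{pcorr}
Let $\nu(I)>0$. There is $\sigma>0$ such that whenever $\int b^2d\nu\le\sigma^2$, we can write $b(A)Z=X+W$ with $X,W\in\HH$, $|X|\le6$ and $\mu_W\le\one_I\nu$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ttree}]
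Both (ii) and (iii) imply (i) by the theorem of Backhausz and Vir\'ag.

$(i)\Rightarrow(ii)$ Let $\mu=g\nu\ne0$. After scaling, we may choose $R_0$ such that $I=\{1\le g\le R_0\}$ has positive measure. Choose $R\ge R_0$ with $\mu(g>R)\le\sigma^2$, and apply Proposition \ref{pcorr} to $b=\sqrt g\,\one_{\{g>R\}}$. The spectral measures of $b(A)Z$ and $W$ are singular, so $g_X=g\one_{\{g>R\}}+g_W$. Hence $0\le g-g_X\le R$. By Theorem \ref{tgen}(a), we can add to $X$ an independent bounded factor with density $g-g_X$.

$(i)\Rightarrow(iii)$ This is the case $c=\eps$ of Theorem \ref{tfin}, whose proof uses only the implication $(i)\Rightarrow(ii)$ of the present theorem.
\end{proof}

We prove Proposition \ref{pcorr} by repeatedly truncating and correcting, a scheme familiar from de Leeuw, Kahane and Katznelson (1977). The truncated part is sparse. We change it within the spectral set $I$ so that it spreads over large spheres, and then show that the result is very small in every $L^r$.

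Put $a=\nu(I)/2$. In the rest of the section, $C$ and $c$ denote positive constants depending only on $d$ and $a$.

\subsection{A multiplier that spreads}

\begin{lemma}\label{lmult}
Let $\nu(I')\ge a$, $0<\gamma\le1$ and $0<\theta\le1/2$. There is a real Borel function $h$, equal to $1$ outside $I'$, such that
\[\|h\|_\infty\le\exp\big(Ce^{5/\gamma}\log(1/\theta)\big),\qquad|\hat h(n)|\le\theta(n+1)e^{\gamma n}\quad(n\ge0).\]
\end{lemma}

\begin{proof}
We work in the variable $s\in[0,\pi]$. Let $J=\lceil e^{5/\gamma}\log(1/\theta)\rceil$, and cut $I'$ into $2J$ consecutive pieces of equal $\nu$-measure. Choose independent points $s_0,\dots,s_J$, where $s_0$ has law $\nu$ and $s_i$ has law $\nu$ conditioned on piece $2i$. Then $|s_i-s_j|\ge c|i-j|/J$ for $i,j\ge1$.

The map $w=\tanh(\pi(s-s_0)/4\gamma)$ sends the strip $|\operatorname{Im}s|<\gamma$ onto the unit disc. Let $w_i$ be the image of $s_i$, and let $B$ be the Blaschke product with zeros $w_1,\dots,w_J$. We have
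\[|B(0)|\le\tanh(\pi^2/4\gamma)^J\le(1-e^{-5/\gamma})^J\le\theta,\]
\[|B'(w_i)|\ge\prod_{j\ne0,i}\tanh\frac{\pi|s_i-s_j|}{4\gamma}\ge\Big(\frac cJ\Big)^{J-1}(i-1)!\,(J-i)!\ge C^{-J}.\]
Since $|B(0)/w_i|\le1$, the real numbers $\alpha_i=-B(0)/(w_iB'(w_i))$ satisfy $|\alpha_i|\le C^J$.

Let $F$ be bounded and analytic in the strip. Integrating $F/(wB)$ over circles of radius tending to $1$, the residue theorem gives
\[\Big|F(s_0)-\sum_{i=1}^J\alpha_iF(s_i)\Big|\le|B(0)|\sup|F|\le\theta\sup|F|.\]
The signed measure $\E\sum_i\alpha_i\delta_{s_i}$ equals $k\nu$ for a function $k$ with $|k|\le(2J/a)C^J\one_{I'}$. Put $h=1-k$. Then $|\int Fh\,d\nu|\le\theta\sup|F|$. Take $F(s)=e_n(\rho\cos s)$ and use \eqref{een}.
\end{proof}

\subsection{Sums over closed chains}
For a function $\Phi$ on $V^J$, let $\|\Phi\|_\otimes$ be the infimum of the numbers $M\ge0$ such that
\[\Phi(w_1,\dots,w_J)=M\,\E\,\phi_1(w_1)\cdots\phi_J(w_J)\]
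for some jointly distributed random functions $\phi_i:V\to[-1,1]$, not necessarily invariant. Taking mixtures and independent products shows that this norm is countably subadditive and submultiplicative. It does not increase when we add dummy variables or identify two variables. Part (a) below rests on the linear bound for Schur multipliers of spheres in a tree; see Bo\.zejko and Picardello (1993).

\begin{lemma}\label{lchain}
Let $\Phi$ be an $\mathrm{Aut}(T_d)$-invariant function on $V^J$, $J\ge2$.
\begin{enumerate}[(a)]
\item If $\Phi$ vanishes on tuples of diameter greater than $D$, then $\|\Phi\|_\otimes\le(2D+2)^{J^2}\sup|\Phi|$.
\item Let $R_1,\dots,R_{J-1}$ be invariant operators of finite range, and let $b$ be a real polynomial. Then for each $i$,
\[\Big|\sum_{w:\,w_i=o}\Phi(w)\,b^2(A)(w_J,w_1)\prod_{j<J}R_j(w_j,w_{j+1})\Big|\le\|\Phi\|_\otimes\prod_{j<J}\|R_j\|\int b^2d\nu.\]
\end{enumerate}
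\end{lemma}

\begin{proof}
(a) Fix an end of the tree, and let $v^{(i)}$ be the $i$th ancestor of $v$. With i.i.d.\ signs $\phi$ we have $\one\{u^{(i)}=v^{(j)}\}=\E\,\phi(u^{(i)})\phi(v^{(j)})$. Moreover,
\[\one\{\dist(u,v)=n\}=\sum_{i+j=n}\one\{u^{(i)}=v^{(j)}\}-\sum_{i+j=n-2}\one\{u^{(i)}=v^{(j)}\}.\]
So this indicator has norm at most $2n+1$. An invariant function depends only on the pairwise distances. There are at most $(D+1)^{\binom J2}$ relevant distance matrices, and the indicator of each has norm at most $(2D+1)^{\binom J2}$.

(b) By mass transport the sum does not depend on $i$. Summing over $w_2,\dots,w_{J-1}$, we write it as $\tau(\Psi b^2(A))$, where $\Psi$ is an invariant operator of finite range. A representation of $\Phi$ gives $\Psi=M\,\E[\phi_1R_1\phi_2\cdots R_{J-1}\phi_J]$, with the $\phi_j$ acting by multiplication. Thus $\|\Psi\|\le\|\Phi\|_\otimes\prod_j\|R_j\|$. Finally, $\tau(\Psi b^2(A))=\langle\Psi b(A)\delta_o,b(A)\delta_o\rangle$.
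\end{proof}

\subsection{The iteration}
Fix a smooth odd function $\psi$ such that $0\le\psi'\le1$ and $|\psi''|\le1$, with $\psi'=0$ on $[-1,1]$ and $\psi'=1$ outside $[-3,3]$. Then $|x-\psi(x)|\le3$. Let $t_0$ be large in terms of $d$ and $a$, and put
\[t_k=t_0^{4^k},\qquad m_k=2k+2,\qquad\gamma_k=\frac1{24m_k},\qquad\theta_k=e^{-\sqrt{t_k}},\qquad\sigma^2=\frac1{3t_0^2}.\]

Let $b$ be a polynomial with $\int b^2d\nu\le\sigma^2$, and let $\delta>0$. Start with $Y_0=b(A)Z$. Given $Y_k$, define
\[N_k=\psi(Y_k),\qquad\xi_k=\psi'(Y_k),\qquad I_k=I\cap\{g_{N_k}\le\|N_k\|^2/a\}.\]
By Markov's inequality, $\nu(I_k)\ge a$. Let $h_k$ be given by Lemma \ref{lmult} for $I_k,\gamma_k,\theta_k$. For large $t_0$ we have $\|h_k\|_\infty\le\exp(t_k^{3/4})$ for all $k$. Approximating $h_k$ in $L^2(\nu+\mu_{N_k})$, we find a polynomial $p_k$ with $\|(h_k-p_k)(A)N_k\|\le\delta$ and
\begin{equation}\label{epk}
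\|p_k(A)\|\le\exp(t_k^{3/4}),\qquad|\hat p_k(n)|\le2\theta_k(n+1)e^{\gamma_kn}\quad(n\ge0).
\end{equation}
Set $Y_{k+1}=2p_k(A)N_k$.

Each $Y_k(v)$ is a smooth, odd, Lipschitz function of finitely many labels. In particular $Y_k$ and $N_k$ are centered. Let $\Gamma_k(x,y)=\nabla Y_k(x)\cdot\nabla Y_k(y)$, where gradients are taken in $Z$. With $\xi_k$ acting by multiplication, the chain rule gives
\begin{equation}\label{erec}
\Gamma_0=b^2(A),\qquad\Gamma_{k+1}=4\,p_k(A)\,\xi_k\Gamma_k\xi_k\,p_k(A).
\end{equation}
We will show by induction that
\begin{equation}\tag{$H_k$}
\|\Gamma_k(x,y)\|_r\le t_k^{-2}\,r\,q^{-\dist(x,y)/4}\qquad\text{for all $x,y$ and all }r\ge2.
\end{equation}
By \eqref{een} and \eqref{eker}, $(H_0)$ holds, because $(n+1)q^{-n/4}\le3$.

We use the Gaussian inequality (Pisier 1986)
\begin{equation}\label{epoin}
\|F-\E F\|_r\le C\sqrt r\,\big\||\nabla F|\big\|_r\qquad(r\ge2).
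\end{equation}
Under $(H_k)$ it gives $\|Y_k(o)\|_r\le Cr/t_k$. Taking $r$ to be a small multiple of $t_k$, we get $\PP(|Y_k(o)|>1)\le e^{-ct_k}$. Hence $(H_k)$ implies
\begin{equation}\label{esparse}
\|\xi_k(o)\|_2+\|N_k\|\le Ce^{-ct_k}.
\end{equation}

For the next two lemmas assume $(H_0),\dots,(H_k)$, and write $m=m_k$, $\gamma=\gamma_k$ and $r'=r/(r-1)$. The first lemma uses averaging over the automorphisms of a half-tree, as in Backhausz, Gerencs\'er, Harangi and Vizer (2018). Here \eqref{epoin} makes the rate of decay independent of $r$, which is essential.

\begin{lemma}\label{lcum}
Let $f(x,y)$ be an equivariant family of random variables that vanishes unless $\dist(x,y)=n$. Let $|S|\le m$, and let each $\zeta_i$, $i\in S$, be one of $\xi_0,\dots,\xi_k$. Define $\kappa_{S,\ell}(x,y,(v_i)_{i\in S})$ to be the joint cumulant of $f(x,y)$ and the $\zeta_i(v_i)$ if $\max_{i\in S}\dist(v_i,[x,y])=\ell$, and zero otherwise. Here $[x,y]$ is the geodesic, and an empty maximum is $0$. Then for $r\ge2$,
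\[\|\kappa_{S,\ell}\|_\otimes\le e^{Cm^3}r\,\|f\|_{r'}\,e^{\gamma n-3\gamma\ell}.\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{ecum}
\sup|\kappa_{S,\ell}|\le e^{Cm^2}r\,\|f\|_{r'}\,q^{-\ell/4m}.
\end{equation}
For $\ell=0$ this follows from the expansion of the cumulant in moments, since $|\zeta_i|\le1$.

Let $\ell\ge1$. Project all the points onto the path from $[x,y]$ to a farthest $v_i$. There is a subpath $[u,u']$ of length $L\ge\ell/m$ with no projection in its interior. It separates the points into a near group, which contains $x$ and $y$, and a nonempty far group. Delete the first edge of $[u,u']$, and let $g$ be a Haar random automorphism fixing the component of $u$ pointwise. Then $g$ fixes the near group, and $gu'$ is uniform on $q^{L-1}$ vertices. If $g'$ is an independent copy of $g$ and $v$ is in the far group, then
\[\E_{g,g'}\,q^{-\dist(gv,g'v)/4}\le\sum_{j=0}^{L-1}q^{j-L+1}q^{-j/2}\le Cq^{-L/2}.\]

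Let $F_1$ be a product of some variables of the near group, and let $F_2=\prod_i\zeta_i(v_i)$ be a product of some variables of the far group. Put $\bar F_2=\E_g\prod_i\zeta_i(gv_i)$. By equivariance, $\operatorname{cov}(F_1,F_2)=\operatorname{cov}(F_1,\bar F_2)$. Write $\zeta_i=\xi_{j(i)}$. Since $|\psi'|,|\psi''|\le1$,
\[|\nabla\bar F_2|\le\sum_i\big(\E_{g,g'}|\Gamma_{j(i)}(gv_i,g'v_i)|\big)^{1/2}.\]
By the induction hypotheses, the right side has $L^r$-norm at most $Cm\sqrt r\,q^{-L/4}$. Now \eqref{epoin} and H\"older's inequality give
\[|\operatorname{cov}(F_1,F_2)|\le Cmr\,q^{-L/4}\|F_1\|_{r'}.\]

The cumulant would vanish if the two groups of variables were replaced by independent copies. The last display bounds the change of each joint moment under this replacement. The cumulant is a combination of products of at most $m+1$ moments, the sum of the absolute values of the coefficients is at most $e^{Cm^2}$, and $f$ occurs exactly once in each product. This proves \eqref{ecum}.

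Finally, apply Lemma \ref{lchain}(a) with $D=n+2\ell$. We have $q^{-\ell/4m}\le e^{-4\gamma\ell}$ and $(2n+4\ell+2)^{(m+2)^2}\le e^{Cm^3}e^{\gamma(n+\ell)}$.
\end{proof}

\begin{lemma}\label{lind}
If $t_0$ is large enough in terms of $d$ and $a$, then $(H_{k+1})$ holds.
\end{lemma}

\begin{proof}
Fix $n\ge0$ and $r\ge2$. Let $Q$ be the common value of $\|\Gamma_{k+1}(x,y)\|_r$ for $\dist(x,y)=n$. We may assume $Q>0$. For such pairs put
\[f(x,y)=Q^{1-r}\,|\Gamma_{k+1}(x,y)|^{r-1}\operatorname{sgn}\Gamma_{k+1}(x,y),\]
and put $f=0$ for other pairs. Then $\|f\|_{r'}=1$ and
\[q^nQ\le\sum_y\E\big[f(o,y)\Gamma_{k+1}(o,y)\big]A_n(y,o).\]

Expand $\Gamma_{k+1}$ by \eqref{erec}. The right side becomes $4^{k+1}$ times a sum over closed chains $x=o,v_1,\dots,v_m,y$. The successive links are the matrices
\[p_k(A),\dots,p_0(A),\ b^2(A),\ p_0(A),\dots,p_k(A),\ A_n.\]
The weight of a chain is $\Phi=\E[f(x,y)\prod_i\zeta_i(v_i)]$, where
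\[(\zeta_1,\dots,\zeta_m)=(\xi_k,\dots,\xi_0,\xi_0,\dots,\xi_k).\]
In the expansion of this moment in cumulants, single out the block containing $f$:
\[\Phi=\sum_{S\subseteq\{1,\dots,m\}}\ \sum_{\ell\ge0}\kappa_{S,\ell}\,M_S,\qquad M_S=\E\prod_{i\notin S}\zeta_i(v_i).\]
All terms are invariant, so we can apply Lemma \ref{lchain}(b) to each. Put $\Lambda=\prod_{j<k}\|p_j(A)\|^2$. There are two cases.

\emph{Case 1: $1\notin S$ or $m\notin S$.} Then $M_S$ contains a factor $\xi_k$. Expand $M_S$ in the same way, with this factor in the role of $f$. Lemma \ref{lcum} with $n=0$ and $r=2$ gives $\|M_S\|_\otimes\le e^{Cm^3}\|\xi_k(o)\|_2$. Summing over $\ell$, the contribution of $S$ is at most
\[e^{Cm^3}r\,e^{\gamma n}\,\|A_n\|\,\Lambda\,\|p_k(A)\|^2\,\|\xi_k(o)\|_2.\]

\emph{Case 2: $1,m\in S$.} On the support of $\kappa_{S,\ell}$, both $\dist(x,v_1)$ and $\dist(v_m,y)$ are at most $n+\ell$. So we may delete the entries at larger distances from the two links $p_k(A)$. By \eqref{epk} and the remark after \eqref{eker}, each of these links then has norm at most $2\theta_k(n+\ell+1)^3e^{\gamma(n+\ell)}$. Also $\|M_S\|_\otimes\le1$. The contribution of $S$ is at most
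\[e^{Cm^3}r\,\|A_n\|\,\Lambda\,\theta_k^2\sum_{\ell\ge0}(n+\ell+1)^6e^{3\gamma n-\gamma\ell}.\]

We sum over $S$, and use \eqref{een}, $3\gamma\le1/16$ and $q^{-1/4}\le e^{-1/6}$. The result is
\[Q\le e^{Cm^3}\Lambda\big(\theta_k^2+\|p_k(A)\|^2\|\xi_k(o)\|_2\big)\,r\,q^{-n/4}.\]
For large $t_0$, \eqref{epk} gives $\Lambda\le\exp(2t_k^{1/4})$. By \eqref{epk} and \eqref{esparse}, the coefficient of $rq^{-n/4}$ is therefore at most
\[\exp\big(Cm_k^3+2t_k^{1/4}\big)\Big(\exp(-2t_k^{1/2})+C\exp(2t_k^{3/4}-ct_k)\Big).\]
If $t_0$ is large, this is at most $t_k^{-8}=t_{k+1}^{-2}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pcorr}]
Let $\mathcal K$ be the set of sums $X+W$ with $|X|\le6$ and $\mu_W\le\one_I\nu$. It is a sum of two weakly compact sets of the form \eqref{ecomp}, so it is closed. Hence it suffices to treat polynomials $b$. The definition of $Y_{j+1}$ gives
\begin{align*}
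Y_0={}&\sum_{j<k}2^{-j}(Y_j-N_j)+\sum_{j<k}2^{-j}(1-h_j)(A)N_j\\
&+\sum_{j<k}2^{-j}(h_j-p_j)(A)N_j+2^{-k}Y_k.
\end{align*}
The first sum is bounded by $6$. By the choice of $I_j$ and by \eqref{esparse}, the process $2(1-h_j)(A)N_j$ has spectral density at most
\[4\big(1+\exp(t_j^{3/4})\big)^2a^{-1}\|N_j\|^2\,\one_I\le\one_I\]
when $t_0$ is large. By convexity, the second sum has spectral measure at most $\one_I\nu$. The remaining terms have norm at most $2\delta+C2^{-k}$. Since $k$ and $\delta$ are arbitrary, $Y_0\in\mathcal K$.
\end{proof}

\section{Proofs of Proposition \ref{plow} and Theorem \ref{tgen}(b)}\label{ssharp}

\begin{proof}[Proof of Proposition \ref{plow}]
Constants here depend only on $d$. We first show that the square of an almost extremal $u\in\ell^2(T_d)$ is almost harmonic. Fix an end, and let $v^-$ be the parent of $v$. Expanding the square gives
\[\sum_v(\sqrt q\,u_v-u_{v^-})^2=\sqrt q\,\langle(\rho-A)u,u\rangle.\]
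With $\Delta_v=qu_v^2-u_{v^-}^2$ we have $((A-d)u^2)_v=-\Delta_v+q^{-1}\sum_{w^-=v}\Delta_w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eharm}
\|(A-d)u^2\|_{\ell^1}\le2\sum_v|\Delta_v|\le C\|u\|_{\ell^2}\langle(\rho-A)u,u\rangle^{1/2}.
\end{equation}

Assume $\|X\|=1$ and $|X|\le M$, so that $M\ge1$. We may take the labels to be Brownian motions $\beta_w$ on $[0,1]$. By the martingale representation theorem,
\[X_v=\sum_w\int_0^1H_t(v,w)\,d\beta_w(t),\]
and $H$ is equivariant by uniqueness. The quadratic variations $Q_v=\sum_w\int_0^1H_t(v,w)^2dt$ form a factor of i.i.d.\ process with mean $1$. The Burkholder--Davis--Gundy inequality gives $\|Q_o\|_3\le CM^2$.

Let $u_t=H_t(\cdot,o)$. By mass transport,
\[\E\int_0^1\|u_t\|^2dt=1,\qquad\E\int_0^1\langle(\rho-A)u_t,u_t\rangle dt=\langle(\rho-A)X,X\rangle\le\eps.\]
Mass transport and \eqref{eharm} now yield $\|((A-d)Q)_o\|_1\le C\sqrt\eps$. Interpolating between $L^1$ and $L^3$, we get $\|(A-d)Q\|^2\le C\eps^{1/4}M^3$. The spectral measure of $Q-1$ is supported in $[-\rho,\rho]$, and $\rho<d$. Therefore
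\[\PP(Q_o<1/2)\le4\|Q-1\|^2\le C\eps^{1/4}M^3.\]

On the other hand, the martingale ending in $X_o$ is a time change of a Brownian motion $\beta$, which stays in $[-M,M]$ up to time $Q_o$. Hence
\[\PP(Q_o<1/2)\ge\PP(|\beta(1/2)|>M)\ge ce^{-2M^2}.\]
The two bounds give $\log(1/\eps)\le CM^2$.
\end{proof}

To prove Theorem \ref{tgen}(b), we build a graph whose spectrum contains infinitely many separated copies of the spectrum of $T_3$, each cut out by a projection of finite range. The first step follows the idea of Grigorchuk and Simanek (2021), who found infinitely many isolated eigenvalues on the lamplighter group.

\begin{proof}[Proof of Theorem \ref{tgen}(b)]
\emph{Step 1: isolated eigenvalues.} Let $L=\mathbb Z_2\wr\mathbb Z$, with lamp generator $s$ and shift $t$. Its group ring acts on $\ell^2(L)$ by the right regular representation. Consider the commuting projections $f_i=t^i\frac{1+s}2t^{-i}$ and the self-adjoint element
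\[K=f_0(t+t^{-1})f_0+2f_0(1-f_{-1}).\]
For $1\le i\le n$ let $f_{n,i}=(1-f_{-i})f_{1-i}\cdots f_{n-i}(1-f_{n-i+1})$. These projections are orthogonal and have trace $2^{-n-2}$, so their sum is $f_0$. The elements $t^{j-i}f_{n,j}$ are matrix units. With respect to them, $K$ is the direct sum of zero and of the matrices $K_n$, where $K_n$ is the adjacency matrix of the path on $n$ vertices with $2$ added to the first diagonal entry.

By interlacing, $K_n$ has at most one eigenvalue above $2$. Its top eigenvalue $\lambda_n$ increases strictly with $n$, and $\lambda_1=2$. For $n\ge2$ write $\lambda_n=z+1/z$ with $z>1$. The eigenvalue equation becomes $2-z=z^{-2n}(2-1/z)$. So $z\to2$ exponentially fast, and then $2-z\sim\frac32\,4^{-n}$. Thus $b_n=10-4\lambda_n$ is positive and decreasing, and $b_{n+1}/b_n\to1/4$. The eigenprojection $\pi_n$ of $K$ at $\lambda_n$ belongs to the group ring.

On $L\times T_3$ define
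\[F=(10-4K)\otimes(10+A_{T_3}).\]
This is a symmetric integer matrix of finite range with diagonal entries $80$. Put $\rho=2\sqrt2$. The spectrum of $F$ in $(0,1)$ lies in the bands $J_n=b_n[10-\rho,10+\rho]$. For $n\ge n_0$, the band $J_n$ lies in $(0,1)$ and meets no other band, since $(10+\rho)/(10-\rho)<2$. Its spectral projection is $\pi_n\otimes1$.

\emph{Step 2: a simple graph.} Let $R$ be the $\ell^1$-norm of a row of $F$. For a large $j$, put $N=\lfloor2^j/4R\rfloor$, and fix a nontrivial character $\chi$ of $\mathbb Z_2^j$. For each nonzero value $w$ of $F$, choose a set $D_w\subseteq\{\chi=\operatorname{sgn}w\}$ of size $N|w|$, and put $D_0=\emptyset$. By Hoeffding's inequality, a random choice gives $\sum_{D_w}\chi'=O(\sqrt{Nj})=o(N)$ simultaneously for all characters $\chi'\ne1,\chi$.

The graph $G$ has vertex set $(L\times T_3)\times\mathbb Z_2^j$. Each fiber $\{x\}\times\mathbb Z_2^j$ is a clique. For $x\ne y$, we join $(x,\phi)$ to $(y,\phi')$ if $\phi+\phi'\in D_{F(x,y)}$. The matrix $F$ is nonzero along $t$, along $st$ and along the edges of $T_3$, so $G$ is connected. It is a Cayley graph of $L\times\mathbb Z_2^{*3}\times\mathbb Z_2^j$, and $\mathrm{Aut}(T_3)$ acts on it by automorphisms.

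Decompose $\tilde A=(A+1)/N+80$ according to the characters of $\mathbb Z_2^j$. The block of $\chi$ is $F$. The trivial block is at least $80+(2^j-NR)/N>80$, and every other block is $80+o(1)$ in norm. So for large $j$ and $n\ge n_0$, the spectral projection $\Pi_n$ of $\tilde A$ on $J_n$ is $\pi_n\otimes1$ in the block of $\chi$ and zero elsewhere. It has finite range, and
\begin{equation}\label{eband}
\tilde A\,\Pi_n=b_n(10+A_{T_3})\Pi_n.
\end{equation}
Let $C_n$ be the $\ell^1$-norm of a row of $\Pi_n$.

\emph{Step 3: the measure.} Let $I_n$ be the interval in the spectrum of $A$ on which $\tilde A$ lies in $b_n[10+\rho-\eps_n,10+\rho]$, and put $\delta_n=\nu(I_n)$. For fixed $n$, the number $\delta_n$ depends continuously on $\eps_n$ and has order $\eps_n^{3/2}$. By the assumption on $\omega$, we can choose $\eps_n$ such that
\[2^{-n}\omega(\delta_n)\log(1/\eps_n)\ge nC_n^2.\]
Let $\mu=\sum_{n\ge n_0}2^{-n}\omega(\delta_n)\,\nu(\,\cdot\,|I_n)$. Concavity and monotonicity give $\omega(\delta_n)\min(1,\nu(E)/\delta_n)\le\omega(\nu(E))$. Hence $\mu(E)\le\omega(\nu(E))$.

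Suppose that $X$ is a factor of i.i.d.\ process on $G$ with $\mu_X=\mu$ and $|X|\le M$. The restriction of $\Pi_nX$ to $\{1\}\times T_3\times\{0\}$ is a factor of i.i.d.\ process on $T_3$, where the label of $v$ consists of all labels on $L\times\{v\}\times\mathbb Z_2^j$. It is bounded by $C_nM$ and has variance $2^{-n}\omega(\delta_n)$. By \eqref{eband}, Proposition \ref{plow} applies to it with $\eps=\eps_n$. We get $M^2\ge c_3n$ for all $n\ge n_0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{tfin}}\label{sfin}

We first round a process while keeping the error away from a given spectral set. As in Beck and Fiala (1981), the idea is to keep moving as long as there are more fractional coordinates than constraints.

\begin{lemma}\label{lround}
Let $x$ be a $[0,1]$-valued factor of i.i.d.\ process, and let $E$ be a Borel set. Using fresh labels, we can find $\Delta\in\HH$, with conditional mean zero given the old labels, such that $0\le x+\Delta\le1$ and
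\[g_\Delta\le\PP(0<x_o<1)\,\one_{E^c},\qquad\PP(0<x_o+\Delta_o<1)\le2\nu(E).\]
\end{lemma}

\begin{proof}
Call $\Delta$ a \emph{move} from $x$ if it has conditional mean zero given the labels used so far, $0\le x+\Delta\le1$, and $g_\Delta\le4\|\Delta\|^2\one_{E^c}$. Every move satisfies
\[\|\Delta\|^2\le\E\,x_o(1-x_o)\le\tfrac14\PP(0<x_o<1).\]
Successive moves are differences of a bounded martingale. Their squared norms and their spectral measures add, so a finite or infinite sum of successive moves is a move.

We claim that a nonzero move exists if $\PP(0<x_o<1)>2\nu(E)$. Choose $\eps>0$ such that $S=\{v:\eps\le x_v\le1-\eps\}$ has density $\delta>2\nu(E)$. Let $B$ be the projection onto $\ell^2(S)\cap\ker P_E$. Then $\|BZ\|^2=\tau(B)>\delta/2$, and \eqref{eTZ} gives $\mu_{BZ}\le\delta\one_{E^c}\nu$. Apply Lemma \ref{lfreeze} with $J=1$ and $M$ large. We get $X$ supported on $S$ with $|X|\le M$, $\|X\|^2\ge\delta/4$ and $g_X\le\delta\one_{E^c}$. Then $\eps X/M$ is a nonzero move.

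Now make infinitely many successive moves, each with norm at least half of the supremum available at that time. Their norms tend to zero, and so do the suprema. Let $\Delta$ be their sum. Suppose that $x+\Delta$ admitted a nonzero move $\Delta'$. At any earlier time, the remaining moves followed by $\Delta'$ would form a move of norm at least $\|\Delta'\|$, which is impossible. By the claim, $\Delta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfin}]
Write $\mu=g\nu$ and $E_k=\{g\le c2^{-k-1}\}$. From $c\,\nu(E_k)^2\le\mu(E_k)\le c2^{-k-1}\nu(E_k)$ we get $\nu(E_k)\le2^{-k-1}$.

Start with a field $U$ of independent uniform variables on $[0,1)$, and apply Lemma \ref{lround} successively with $E_1,E_2,\dots$. After step $k$ the fractional coordinates have density at most $2^{-k}$. So the resulting martingale converges to a $\{0,1\}$-valued process $U+N$. The error $N$ is a centered factor of $U$ and independent extra labels. It satisfies $|N|\le1$, $N\equiv-U\pmod1$, and
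\[g_N\le\sum_{k\ge1}2^{1-k}\one\{g>c2^{-k-1}\}\le8g/c.\]

Put $\eta=\sqrt{c/24}$, so that $0\le g-3\eta^2g_N\le g$. Let $Y$ be a factor with spectral density $g-3\eta^2g_N$. In general we take a linear factor. If $[\mu]<\infty$ or $G=T_d$, we take a bounded one, by Theorem \ref{tgen}(a) or Theorem \ref{ttree}(ii).

We finish with a variant of dithering (see Gray and Stockham 1993). Take fresh uniform fields $U_1,U_2$, and let $U_3=Y/\eta-U_1-U_2\bmod1$. Then $U_3$ is also an i.i.d.\ uniform field, and $Y,U_1,U_2,U_3$ are pairwise independent. Let $N_i$ be the error obtained from $U_i$, with separate extra labels for each $i$, and put
\[X=Y+\eta(N_1+N_2+N_3).\]
This process takes values in $\eta\mathbb Z$. Its four summands are pairwise independent, so $g_X=g_Y+3\eta^2g_N=g$. If $Y$ is bounded, then $X$ takes finitely many values.
\end{proof}

\section{Applications}\label{sapp}

\subsection{Two-valued processes}
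\begin{proof}[Proof of Corollary \ref{ctwo}]
By Theorem \ref{ttree}, there is a centered factor $Y$ with the covariances of $X$ and with $|Y|\le M$ for some $M>0$. Given $Y$, choose independent signs $X'_v$ with means $Y_v/M$. Then the claim holds with $c=M^{-2}$.
\end{proof}

\subsection{Finite-valued processes have no spectral gap}
As in Borichev, Sodin and Weiss (2018), we test the process against monic polynomials. We also use the edge--vertex entropy inequality (see Backhausz and Szegedy 2018): a finite-valued factor of i.i.d.\ process $\zeta$ on $T_d$ satisfies $H(\zeta_u,\zeta_v)\ge\frac{2(d-1)}dH(\zeta_v)$ for neighbors $u,v$.

Let $\zeta$ be the indicator of a set with density $\eta$ and induced average degree $\bar d$. Then $H(\zeta_v)=\eta\log(1/\eta)+O(\eta)$, and $H(\zeta_u,\zeta_v)=(2-\bar d/d)\eta\log(1/\eta)+O(\eta)$. Hence $\bar d\le2+o(1)$ as $\eta\to0$.

\begin{proof}[Proof of Proposition \ref{psupp}]
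Fix $n\ge1$. Resample each label independently with a small probability, let $X'$ be the resulting copy of $X$, and put $D=X-X'$. Then $\mu_D\le4\mu_X$. The set $S=\{D\ne0\}$ has density $\eta>0$, and $\eta\to0$ with the resampling probability.

Let $S'$ be the union of $S$ and all paths of length at most $2n$ between points of $S$. Its density is $O_n(\eta)$, so its induced average degree is at most $2+o(1)$. Every vertex of $S'\setminus S$ has at least two neighbors in $S'$. Hence, for small $\eta$, a vertex $v\in S$ has on average at least $d-5/2\ge1/2$ neighbors $w\notin S'$.

For such a pair $v,w$, consider the $q^{n-1}$ vertices $u$ at distance $n$ from $v$ in the direction of $w$. For each of them, $v$ is the only point of $S$ within distance $n$. Thus $(p(A)D)_u=D_v$ for every monic polynomial $p$ of degree $n$. The nonzero values of $|D|$ lie in a fixed finite set. By mass transport,
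\[\int p^2d\mu_D\ge c\,q^n\,\mu_D(\mathbb R),\]
where $c>0$ depends only on $d$ and the values of $X$.

It follows that $\max_{\operatorname{supp}\mu_X}|p|\ge\sqrt c\,q^{n/2}$ for all $n$ and all monic $p$ of degree $n$. So the logarithmic capacity of $\operatorname{supp}\mu_X$ is at least $\sqrt q$, which is the capacity of $[-\rho,\rho]$. A proper compact subset of an interval has strictly smaller capacity (see Ransford 1995).
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item Which graphs besides the regular trees of degree at least $3$ satisfy the equivalence of (i) and (ii) in Theorem \ref{ttree}? The graph in Theorem \ref{tgen}(b) is nonamenable, so nonamenability is not enough.
\item Can the exponent $2$ in Theorem \ref{tfin} be increased? Applying a polynomial in $A$ to i.i.d.\ signs shows that particular densities with zeros of any even order do occur.
\end{enumerate}

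\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}
\item Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} 12.
\item Backhausz, \'A., Gerencs\'er, B., Harangi, V. and Vizer, M. (2018). Correlation bounds for distant parts of factor of IID processes. \emph{Combin. Probab. Comput.} 27.
\item Backhausz, \'A. and Szegedy, B. (2018). On large-girth regular graphs and random processes on trees. \emph{Random Structures Algorithms} 53.
\item Backhausz, \'A. and Szegedy, B. (2019). On the almost eigenvectors of random regular graphs. \emph{Ann. Probab.} 47.
\item Backhausz, \'A. and Vir\'ag, B. (2017). Spectral measures of factor of i.i.d.\ processes on vertex-transitive graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53. arXiv:1505.07412.
\item Beck, J. and Fiala, T. (1981). ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3.
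\item Borichev, A., Sodin, M. and Weiss, B. (2018). Spectra of stationary processes on $\mathbb Z$. In \emph{50 Years with Hardy Spaces}, Oper. Theory Adv. Appl. 261.
\item Bo\.zejko, M. and Picardello, M. (1993). Weakly amenable groups and amalgamated products. \emph{Proc. Amer. Math. Soc.} 117.
\item de Leeuw, K., Kahane, J.-P. and Katznelson, Y. (1977). Sur les coefficients de Fourier des fonctions continues. \emph{C. R. Acad. Sci. Paris} 285.
\item Gray, R. and Stockham, T. (1993). Dithered quantizers. \emph{IEEE Trans. Inform. Theory} 39.
\item Grigorchuk, R. and Simanek, B. (2021). Spectra of Cayley graphs of the lamplighter group and random Schr\"odinger operators. \emph{Trans. Amer. Math. Soc.} 374.
\item Lovett, S. and Meka, R. (2015). Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} 44.
\item Nam, D., Sly, A. and Zhang, L. (2022). Ising model on trees and factors of IID. \emph{Comm. Math. Phys.} 389.
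\item OpenAI (2026). The sharp factor-of-IID threshold for the free Ising model on regular trees. Preprint, github.com/openai/math.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206.
\item Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.
\item Wyner, A. D. (1987). Spectra of bounded functions. In \emph{Open Problems in Communication and Computation}, Springer.
\end{list}}

\end{document}
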